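\documentclass[prl,amsmath,amssymb,twocolumn]{revtex4}
\usepackage{braket}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\per}{\operatorname{per}}
\def\Id{1\!\mathrm{l}}

\begin{document}

\title{The cost of making many distinguishable particles interfere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Postselection can make two completely distinguishable photons interfere, with no operation on the property that tells them apart.
We determine what it costs to do the same for $k$ photons.
A fixed interferometer needs $\exp[(1+o(1))k\ln k]$ input photons.
We show that a balanced beamsplitter and a photon counter, used with storage and feedforward, reduce this to $\exp[O(\sqrt{k})]$.
The output is exactly symmetric, success is nearly certain, and the photons may have any independent, unknown internal states.
This scaling is optimal: every protocol built from linear optics, photon counting and feedforward needs at least $\exp(\sqrt{2k}-4)$ completely distinguishable photons.
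Thus $N$ such photons yield $\Theta(\ln^2N)$ that interfere perfectly, and no more.
We also find how the best postselection probability falls beyond this limit, and how the cost depends on the number of rounds of feedforward.
\end{abstract}

\maketitle

Linear optical computing~\cite{KLM} and Boson Sampling~\cite{AA} rely on the interference of many photons, which is lost when some unobserved property records which photon went where.
The standard diagnostic is the Hong-Ou-Mandel (HOM) experiment~\cite{HOM}: identical photons never leave a balanced beamsplitter by different ports, while a red and a green photon do so half of the time.

Turner~\cite{Turner} observed that the interference can be restored without touching the colour.
In his terminology the spatial mode is the ``System'' and everything else is the ``Label''.
If the red and green photons happen to leave a beamsplitter together, which is heralded by vacuum at the other port and has probability $1/4$, their System state is symmetric and uncorrelated with their Labels.
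They then pass a HOM test.
More generally, photons with a totally symmetric System state behave as identical photons in every experiment that is blind to the Label~\cite{Stanisic,Schadow}.

Postselected symmetrization is also used to prepare Dicke states~\cite{Kiesel,Bhatti}, and bunching is the origin of photon distillation~\cite{Sparrow,Marshall,Saied,Somhorst}, whose efficient versions concern photons that are already nearly identical.
For exactly identical photons, Motes \emph{et al.}~\cite{Motes} showed that merging modes and recycling the outcomes collects $k$ photons in one mode at polynomial cost.
Their analysis rests on bosonic bunching, which distinguishable photons lack.
Indeed, $k$ completely distinguishable photons leave a balanced $k$-port by one given output with probability $k^{-k}$.
Repeatedly doubling the photon number by vacuum postselection, and storing the successes, still consumes $k4^{k-1}$ photons on average.
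We know of no subexponential method for such photons, nor of any limit that holds in the presence of feedforward.
Here we give both, and their scalings match.

Consider $N$ photons in separate spatial modes.
A \emph{round} is a passive interferometer on the spatial modes, with vacuum ancillas allowed, followed by Label-blind photon counting on some of its outputs.
A \emph{protocol} is any finite sequence of rounds, each chosen in the light of the earlier counts.
At the end it either reports failure or selects some modes as its output.
We say that it \emph{symmetrizes} $k$ photons if, unless failure is reported, the output holds exactly $k$ photons in a totally symmetric System state.
Components are ideal, and $k\geq2$.

For completely distinguishable inputs, meaning orthonormal Labels, let $N(k)$ be the least $N$ for which some protocol succeeds with probability at least $1/2$.
Our main result is
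\begin{equation}
\sqrt{2k}-4\;\leq\;\ln N(k)\;\leq\;\big(4\sqrt{\ln2}+o(1)\big)\sqrt{k}. \label{eq:main}
\end{equation}
We also show that the supremum $P(N,k)$ of the success probability over all protocols obeys
\begin{equation}
c\min\Big\{1,\frac{\ln^2N}{k}\Big\}\leq P(N,k)^{1/k}\leq C\min\Big\{1,\frac{\ln^2N}{k}\Big\} \label{eq:prob}
\end{equation}
for $N\geq k^2$, with absolute constants $c,C>0$.
Finally, let $N_r(k)$ be defined like $N(k)$ but with at most $r$ rounds.
Then
\begin{gather}
\tfrac12\,e^{I_r(k)}\leq N_r(k)\leq k^{10r}e^{I_r(k)}, \label{eq:rounds}\\
I_r(k)=\max_{\theta\geq0}\big[k\theta-\varphi^{\circ r}(\theta)\big], \nonumber
\end{gather}
where $\varphi^{\circ r}$ is the $r$th iterate of $\varphi(\theta)=e^\theta-1$.

We begin with the beamsplitter.
Let its input modes $A$ and $B$ hold $j$ photons each, with Label state $\sigma_A\otimes\sigma_B$.
Each factor lies in the symmetric subspace, because its photons share a spatial mode.
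Counting one output heralds the number $Y$ in the other, and we call this a \emph{merge}.

In first quantization the input is an equal superposition of the $\binom{2j}{j}$ ways of assigning the particles to $A$ and $B$.
The observable $(1+z)^Y$ is $X^{\otimes2j}$, where the $2\times2$ matrix $X$ has diagonal entries $1+z/2$ and, for a suitable choice of phases, off-diagonal entries $z/2$.
Each assignment differs from $\binom{j}{l}^2$ others by an exchange of $l$ particles of $A$ with $l$ of $B$.
The accompanying Label overlap is the expectation of that exchange,
$\gamma_l=\Tr\big(\sigma_A^{(l)}\sigma_B^{(l)}\big)\geq0$, where $\sigma^{(l)}$ is the $l$-particle marginal and $\gamma_0=1$.
Hence
\begin{equation}
\E(1+z)^Y=\sum_{l=0}^{j}\binom{j}{l}^2\gamma_l\Big(\frac z2\Big)^{2l}\Big(1+\frac z2\Big)^{2j-2l}. \label{eq:merge}
\end{equation}
For $j=1$ the outcome $Y=2$ has probability $(1+\gamma_1)/4$, which recovers the filter of Ref.~\cite{Turner}.
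For completely distinguishable photons only $l=0$ contributes, and $Y$ is binomial.

Our protocol is a version of the ``balanced'' recycling strategy of Ref.~\cite{Motes}.
Whenever two stored modes hold the same number of photons, merge them and store the result, unless it is empty.
When there is no such pair, draw a fresh photon.
Stop as soon as some mode holds at least $k$ photons, and fail if the supply runs out first.
At most $k$ modes are ever stored, each with fewer than $2k$ photons.
Any excess over $k$ is removed by repeated weak tapping and counting~\cite{Motes}, with a failure probability that vanishes as the taps become weaker and more numerous.
The output then occupies one spatial mode, so it is exactly symmetric whatever the Labels were.

A merge gains nothing on average, since $\E Y=j$.
However, it changes $\sqrt j$ by an amount of order one at the price of a factor two in photons, which suggests a cost exponential in $\sqrt k$.
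To prove this, let the input Labels be in any product state $\rho_1\otimes\cdots\otimes\rho_N$.
Different stored modes descend from disjoint sets of inputs, so given the counts they are in a product state and Eq.~(\ref{eq:merge}) applies.
Assign to a mode of $j$ photons the value
\begin{equation}
W(j)=\sum_{n\geq0}w_n\binom jn,\qquad w_n=\frac{n^3b^n}{n!},\qquad b=4\ln2 .
\end{equation}
This function is increasing, with $W(0)=0$, $W(1)=b$ and
\begin{equation}
W(j)\leq j^3\sum_n\frac{(bj)^n}{(n!)^2}\leq j^3e^{2\sqrt{bj}}. \label{eq:Wsize}
\end{equation}
We claim that a merge never loses value on average:
\begin{equation}
\E\,W(Y)\geq2W(j). \label{eq:sub}
\end{equation}
All terms of Eq.~(\ref{eq:merge}) have nonnegative coefficients, so $\E\binom Yn$ is at least the coefficient of $z^n$ in the $l=0$ term, which equals $[1+z(1+z/4)]^j$.
This gives
\begin{align*}
\E\,W(Y)&\geq\sum_{m\geq1}\binom jm\sum_{l\geq0}\binom ml\frac{w_{m+l}}{4^{l}}\\
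&=\sum_{m\geq1}\binom jm w_m\sum_{l\geq0}\frac{(\ln2)^l}{l!}R_{l},\\
R_{l}&=\Big(1+\frac lm\Big)^2\,\prod_{i=0}^{l-1}\frac{m-i}{m+i}.
\end{align*}
Now $R_0=1$, $R_1\geq1+2/m$, and $R_l\geq1-l(l-1)/m$ for $l\geq2$ (including $l>m$, where $R_l=0$).
The inner sum is therefore at least $2+2\ln2\,(1-\ln2)/m>2$, which proves Eq.~(\ref{eq:sub}).

Let $\nu$ be the number of photons drawn.
Each adds $b$ to the stored value, and there are at most $\nu\leq N$ merges.
By Eq.~(\ref{eq:sub}), $b\,\E\nu$ is at most the expected value in store when we stop, which is at most $kW(2k)$.
Running out requires $\nu=N$, so Markov's inequality and Eq.~(\ref{eq:Wsize}) give
\begin{equation}
\Pr(\text{supply runs out})\leq\frac{3k^4}{N}\,e^{4\sqrt{2k\ln2}}. \label{eq:universal}
\end{equation}
This holds for every product of Label states, none of which need be known.

For completely distinguishable photons the constant improves.
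Put $k'=k+\lceil k^{0.9}\rceil$.
By Hoeffding's inequality, each merge gives $Y>k'$ with probability at most $e^{-k^{0.8}}$.
Hence
\begin{equation*}
b\,\E\nu\leq kW(k')+e^{-k^{0.8}}W(2k)\,\E\nu .
\end{equation*}
The coefficient of $\E\nu$ on the right tends to zero, so $\E\nu\leq2kW(k')/b$ for large $k$.
With Markov's inequality and Eq.~(\ref{eq:Wsize}), this proves the upper bound in Eq.~(\ref{eq:main}).

The lower bound in Eq.~(\ref{eq:prob}) follows by adding one postselection.
Split the $N\geq k^2$ photons into $k$ batches of at least $\lfloor\sqrt N\rfloor$.
By Eq.~(\ref{eq:universal}) each batch yields, with probability at least $1/2$, a mode of exactly $j$ photons, for some $1\leq j\leq k$ that is at least a constant times $\min\{k,\ln^2N\}$.
If $j=k$ we are done.
Otherwise take $m=\lceil k/j\rceil$ batches, which all succeed with probability at least $2^{-k}$.
Send their modes into a balanced $m$-port and count every output but the first.
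Of the $mj<2k$ photons, exactly $k$ remain with probability at least $m^{-k}(1-1/m)^{k}\geq(2m)^{-k}$.
Since $m\leq2k/j$, we obtain $P(N,k)\geq(j/8k)^k$.

We now turn to what no protocol can do, and take the inputs to be completely distinguishable from here on.
Ignoring the Label of a counted photon is equivalent to measuring it and forgetting the result, so in the analysis we may condition on which photons have been counted.
The state is then always
\begin{equation}
\prod_{i}\hat a_i^\dag(v_i)\ket{\mathrm{vac}}, \label{eq:state}
\end{equation}
where $i$ runs over the survivors and $\hat a_i^\dag(v)$ creates a photon with Label $i$ and unit spatial wavefunction $v$.
The $v_i$ lie in the image of the input modes under the preceding interferometers and projections.
This space has dimension at most $N$, so we may take $v_i\in\mathbb C^N$, starting from an orthonormal basis.
A round is then an $N\times N$ matrix $T$ with $\|T\|\leq1$, determined by the past.
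Independently for each $i$, photon $i$ survives with probability $q_i$ and acquires the wavefunction $v_i'$, where
\begin{equation}
q_i=\|Tv_i\|^2,\qquad v_i'=Tv_i/\sqrt{q_i}. \label{eq:game}
\end{equation}

Success requires $k$ of the final $v_i$ to be parallel.
Indeed, the output photon number in the state~(\ref{eq:state}) is definite only if each $v_i$ lies entirely inside or entirely outside the output modes.
The System state of the output is then the uniform mixture of the permutations of $\bigotimes_iv_i$, taken over the $k$ output photons.
This lies in the symmetric subspace only if all the factors are parallel.
Bunching is thus the only available mechanism.

Suppose first that there are $r$ rounds.
The matrix $\Gamma=\sum_i\ket{v_i}\!\bra{v_i}$ starts as $\Id$, and success requires $\|\Gamma\|\geq k$.
For independent random Hermitian matrices $X_i$, Lemma~3.4 of Ref.~\cite{Tropp} states that $\E\Tr\exp\sum_iX_i\leq\Tr\exp\sum_i\ln\E e^{X_i}$.
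Let $X_i$ be the contribution of photon $i$ to $\theta\Gamma'$, with $\theta\geq0$ and $\Gamma'$ the matrix after a round.
Then
\begin{equation*}
\ln\E e^{X_i}=\ln[1+q_i\varphi(\theta)]\ket{v_i'}\!\bra{v_i'}\leq\varphi(\theta)\,T\ket{v_i}\!\bra{v_i}T^\dag .
\end{equation*}
The trace exponential is monotone, and the ordered eigenvalues of $T\Gamma T^\dag$ are at most those of $\Gamma$.
Therefore $\E\Tr e^{\theta\Gamma'}\leq\Tr e^{\varphi(\theta)\Gamma}$.
Iterating, the success probability is at most $N\exp[\varphi^{\circ r}(\theta)-k\theta]$, which gives the lower bound in Eq.~(\ref{eq:rounds}).

The optimal $\theta$ tells us how to match this bound.
Call it $\theta_r$; it is positive since $k>1$.
Set $\theta_{t-1}=\varphi(\theta_t)$ and $x_t=e^{\theta_1+\cdots+\theta_t}$, with $x_0=1$.
Stationarity of the maximum reads $x_r=k$.
With $D(x\|y)=x\ln(x/y)-x+y$ we find
\begin{equation*}
D_t:=D(x_t\|x_{t-1})=x_t\theta_t-x_{t-1}\theta_{t-1},
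\end{equation*}
so that $\sum_{t=1}^rD_t=k\theta_r-\theta_0=I_r(k)$.
Let $j_t=\lceil x_t\rceil$ and $m=2k^2$.
In round $t$, send groups of $m$ modes with $j=j_{t-1}$ photons each into balanced $m$-ports.
Count all outputs but the first, and keep the first if it holds $j'=j_t$ photons.
Since $j\leq j'\leq k$, each group succeeds with probability
\begin{align*}
p_t&=\binom{mj}{j'}\frac{(1-1/m)^{mj-j'}}{m^{j'}}\geq\frac34\,\frac{j^{j'}e^{-j}}{j'!}\\
&\geq\frac{e^{-D(j'\|j)}}{4\sqrt k}\geq\frac{e^{-D_t}}{4k^{3/2}}.
\end{align*}
Here we used $\prod_{i<j'}(1-i/mj)\geq3/4$ and $(1-1/m)^{m-1}\geq1/e$, then $n!\leq e\sqrt n(n/e)^n$, and finally $D(j_t\|j_{t-1})\leq D(j_t\|x_{t-1})\leq D_t+\ln k$.

We ask for $n_t$ modes after round $t$, where $n_r=1$ and $n_{t-1}=m\lceil6n_t/p_t\rceil$.
By Chebyshev's inequality round $t$ falls short with probability at most $6/(25n_t)$.
These probabilities sum to less than $1/2$, because $n_t\geq2^{r-t}$.
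Also $n_{t-1}/n_t\leq56k^{7/2}e^{D_t}\leq k^{10}e^{D_t}$.
Thus $n_0\leq k^{10r}e^{I_r(k)}$ photons suffice, completing Eq.~(\ref{eq:rounds}).

Two limits can be read off.
The numbers $\theta_1>\cdots>\theta_r$ sum to $\ln k$ and obey $\theta_{t+1}=\ln(1+\theta_t)$, while $\theta_0<k$.
For fixed $r$ it follows that $\theta_1\sim\ln k$ and
\begin{equation}
\ln N_r(k)\sim k\,\underbrace{\ln\cdots\ln}_{r}k .
\end{equation}
The case $r=1$ is the cost of a fixed interferometer.
For large $r$, note that $1/\ln(1+\theta)-1/\theta$ lies in $(0,1/2]$ and tends to $1/2$ as $\theta\to0$.
Choosing $\varphi^{\circ r}(\theta)=1$ gives $I_r(k)\geq2k/(r+2)-1$, so at least of order $\sqrt k$ rounds are needed to reach the scaling of Eq.~(\ref{eq:main}).
Conversely, $\theta_t\leq(\ln k)/t$ gives $I_r(k)\leq k\theta_r\leq(2+o(1))k/r$ when $r\gg\ln k$.
Hence
\begin{equation}
\ln N_r(k)\sim\frac{2k}{r},\qquad\ln k\ll r\ll\sqrt{k/\ln k}.
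\end{equation}

Could a very long sequence of gentle measurements do better still?
The bound just proved becomes empty as $r\to\infty$, because it charges the same for every round, however weak.
The remedy is to give each photon its own clock: the product $s_i$ of all the survival probabilities $q_i$ it has faced so far.
We will show that at the end of any protocol, for all $z>0$,
\begin{gather}
\E\max_{\|\psi\|=1}\prod_i\big(1+z|\!\braket{\psi|v_i}\!|^2\big)\leq e^{z\mu}, \label{eq:master}\\
\mu=\tfrac12(2+\ln N)^2 . \nonumber
\end{gather}
The product is the expectation of $(1+z)^K$, where $K$ is the photon number in mode $\psi$.
The right side is the same quantity for a Poisson variable of mean $\mu$.

The proof uses a potential regularized by the von Neumann entropy $S$, a device from online learning and spectral sparsification~\cite{ALO}.
(Adaptive thinning of a \emph{fixed} family of vectors was analysed in Ref.~\cite{Kyng}; in Eq.~(\ref{eq:game}) the vectors are steered as well.)
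For $\kappa>0$ and $\tau(s)=2/(2-\ln s)$, define
\begin{equation}
\Phi=\max_\omega e^{\kappa S(\omega)}\prod_i\Big[1+\kappa\tau(s_i)\Big(\!\braket{v_i|\omega|v_i}+\frac1{Ns_i}\Big)\Big], \label{eq:Phi}
\end{equation}
where $\omega$ ranges over density matrices on $\mathbb C^N$ and $i$ over the survivors.
We show in three steps that a round cannot increase $\Phi$ on average.
Photons with $q_i=0$ may be dropped beforehand, as this only lowers $\Phi$.

The first step is a scalar inequality.
For $q,s\in(0,1]$, $\tau=\tau(s)$ and $\tau'=\tau(qs)$,
\begin{equation}
q\,\varphi(\tau')\leq\varphi(q\tau). \label{eq:scalar}
\end{equation}
To see this put $y=\ln(1/q)$, so that $\tau=\tau'(1+\tau y/2)$ and $\tau'\leq2/(2+y)$.
The function $g(u)=\ln(1-q+qe^u)$ has $g(0)=0$, $g'(0)=q$ and $g''=g'(1-g')$, with $q\leq g'(u)\leq qe^u$ for $u\geq0$.
We check that $g''\leq qy$ on $[0,\tau']$.
If $q\geq1/2$, then $g''\leq q(1-q)\leq qy$.
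If $e^{-2}\leq q\leq1/2$, then $g''\leq1/4\leq qy$.
If $q<e^{-2}$, then $\tau'<1/2$ and $g''\leq q\sqrt e\leq qy$.
Therefore $g(\tau')\leq q\tau'(1+\tau'y/2)\leq q\tau$, which is Eq.~(\ref{eq:scalar}).

The second step is a concavity property.
With $s_i'=q_is_i$ and weights $\beta_i\geq0$, let
\begin{equation*}
F(\vec\beta)=\max_\omega e^{\kappa S(\omega)}\prod_i\Big[1+\kappa\beta_i\Big(\!\braket{v_i'|\omega|v_i'}+\frac1{Ns_i'}\Big)\Big].
\end{equation*}
We claim that, with the other weights fixed, $F$ is a nondecreasing concave function of $\varphi(\beta_i)$.
Write $\beta=\beta_i$, $\delta=1/(Ns_i')$ and $x(\omega)=\braket{v_i'|\omega|v_i'}$.
Then $\ln F$ is the maximum of
\begin{equation*}
L_\beta(\omega)=\ln\big[1+\kappa\beta(x(\omega)+\delta)\big]+G(\omega),
\end{equation*}
where $G$ collects the entropy and the other photons.
The function $H=L_\beta-\kappa S$ is smooth and concave, so $L_\beta$ has a unique maximizer $\omega_\beta$, of full rank.
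There the gradient of $H$ equals $\kappa\ln\omega_\beta$, up to a multiple of $\Id$.
Bounding $H$ by its tangent plane gives
\begin{equation}
L_\beta(\omega)\leq L_\beta(\omega_\beta)-\kappa S(\omega\|\omega_\beta), \label{eq:strong}
\end{equation}
where $S(\cdot\|\cdot)$ is the relative entropy.

Take $\beta_*>\beta$, and write $x=x(\omega_\beta)$, $x_*=x(\omega_{\beta_*})$.
Apply Eq.~(\ref{eq:strong}) at each of the two weights to the other's maximizer, and add:
\begin{gather}
\kappa\big[S(\omega_{\beta_*}\|\omega_\beta)+S(\omega_\beta\|\omega_{\beta_*})\big]\leq h(x_*)-h(x), \label{eq:two}\\
h(u)=\ln\frac{1+\kappa\beta_*(u+\delta)}{1+\kappa\beta(u+\delta)}. \nonumber
\end{gather}
Since $0<h'\leq\kappa(\beta_*-\beta)$, we have $x_*\geq x$, and the right side of Eq.~(\ref{eq:two}) is at most $\kappa(\beta_*-\beta)(x_*-x)$.
Relative entropy cannot increase when the projector onto $v_i'$ is measured, so the left side is at least $\kappa(x_*-x)\ln(x_*/x)$.
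Hence $x_*\leq e^{\beta_*-\beta}x$.
Moreover $G(\omega_{\beta_*})\leq G(\omega_\beta)$, for otherwise $\omega_{\beta_*}$ would give a larger value of $L_\beta$ than $\omega_\beta$ does.
As the maximizer is unique, the envelope theorem yields
\begin{equation*}
\frac{\partial F}{\partial\varphi(\beta)}=\kappa e^{-\beta}\big[x(\omega_\beta)+\delta\big]e^{G(\omega_\beta)}.
\end{equation*}
This is positive and, by the two inequalities just obtained, nonincreasing in $\beta$.
The claim follows.

The third step is to average over the round.
The new potential $\Phi'$ is $F$ evaluated at independent random weights, equal to $\tau(s_i')$ with probability $q_i$ and to zero otherwise.
Apply Jensen's inequality in the variable $\varphi(\beta_i)$, and then Eq.~(\ref{eq:scalar}), to one photon at a time.
This replaces each weight by $q_i\tau(s_i)$, so that
\begin{equation*}
\E\Phi'\leq\max_\omega e^{\kappa S(\omega)}\prod_i\Big[1+\kappa\tau(s_i)\Big(\!\braket{v_i|T^\dag\omega T|v_i}+\frac1{Ns_i}\Big)\Big].
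\end{equation*}
Write $T=UB$ with $U$ unitary and $0\leq B\leq\Id$, and absorb $U$ into $\omega$.
Let
\begin{equation*}
\tilde\omega=B\omega B+\sqrt{\Id-B^2}\,\omega\,\sqrt{\Id-B^2}.
\end{equation*}
This is the image of $\omega$ under a unital channel, so $S(\tilde\omega)\geq S(\omega)$, and also $\tilde\omega\geq B\omega B$.
Using $\tilde\omega$ in Eq.~(\ref{eq:Phi}) shows that $\E\Phi'\leq\Phi$.

It remains to compare the two ends of the protocol.
Initially $s_i=\tau(s_i)=1$ and $\sum_i\braket{v_i|\omega|v_i}=1$, so $\Phi\leq e^{\kappa(2+\ln N)}$.
At the end take $\omega=\ket\psi\!\bra\psi$.
For every $x\in[0,1]$ and $s\in(0,1]$,
\begin{equation*}
\tau(s)\Big(x+\frac1{Ns}\Big)\geq\tau(1/N)\,x .
\end{equation*}
For $s\geq1/N$ this holds because $\tau$ increases, and for $s<1/N$ because $\tau(s)/s$ decreases.
Choosing $\kappa=z/\tau(1/N)=z(2+\ln N)/2$ now proves Eq.~(\ref{eq:master}).

On success the maximum in Eq.~(\ref{eq:master}) is at least $(1+z)^k$, so $P(N,k)\leq e^{z\mu}(1+z)^{-k}$.
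For $k>\mu$ the choice $1+z=k/\mu$ gives
\begin{equation}
P(N,k)\leq e^{-\mu}\Big(\frac{e\mu}{k}\Big)^k\leq e^{-(\sqrt k-\sqrt\mu)^2},
\end{equation}
where the last step uses $\ln u\geq1-1/u$ with $u=\sqrt{k/\mu}$.
The first bound, together with $P\leq1$, completes Eq.~(\ref{eq:prob}).
By the second, $P\geq1/2$ forces $\sqrt\mu\geq\sqrt k-\sqrt{\ln2}$.
Thus $\ln N\geq\sqrt{2k}-2-\sqrt{2\ln2}$, which completes Eq.~(\ref{eq:main}).

Settling for approximate symmetry does not change the scaling.
Let a protocol accept with probability $p$, and let its output have weight $f$ in the symmetric $k$-photon subspace.
We may count all other modes in a final round.
If $k$ photons survive and their wavefunctions span $d\leq k$ dimensions, Schur's lemma expresses their symmetric weight as a uniform average over unit vectors in that span,
\begin{equation*}
\binom{d+k-1}{k}\!\int\! d\psi\prod_i|\!\braket{\psi|v_i}\!|^2\leq4^k\max_\psi\prod_i|\!\braket{\psi|v_i}\!|^2 .
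\end{equation*}
Equation~(\ref{eq:master}) with $z=k/\mu$ then gives $pf\leq(4e\mu/k)^k$.
Any fixed $p,f>0$ therefore still require $\ln N=\Omega(\sqrt k)$.

Nor can feedforward remove the noncoincident terms, which Ref.~\cite{Turner} noted cannot be filtered out of its two-photon output.
The fidelity of $\bigotimes_iv_i$ with the symmetric state of one photon in each of $k$ modes is $|\per V|^2/k!$, where the columns of $V$ are the amplitudes of the $v_i$ on those modes.
Carlen, Lieb and Loss~\cite{CLL} proved that $|\per V|\leq k!/k^{k/2}$ for any $k\times k$ matrix whose columns have norm at most one.
So no protocol exceeds fidelity $k!/k^k$, and splitting our output on a balanced $k$-port attains this value.

In summary, any number of completely distinguishable photons can be made to interfere, almost deterministically and with no access to their Labels, and the optimal price of $k$ of them is $\exp[\Theta(\sqrt k)]$ input photons.
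The survivors are a random subset of the inputs, so it is their System state that is purified, while their Label state is in general mixed.
Letting $z\to0$ in Eq.~(\ref{eq:master}) gives $\E\|\Gamma\|\leq\mu$, which can also be read as a limit on a photonic Maxwell demon~\cite{Demon}: measurement and feedforward raise the occupation of the brightest mode of such light from one to at most $\frac12(2+\ln N)^2$ on average.

The obstacle here is linear optics, and not ignorance of the Label.
In the unitary-unitary decomposition~\cite{Turner,Stanisic}, $N$ completely distinguishable photons occupy the irrep $\lambda$ with the Plancherel probability $d_\lambda^2/N!$, where $d_\lambda$ is the dimension of the corresponding irrep of S$_N$.
An unrestricted operation on the System could measure $\lambda$ and prepare its highest weight state, which has $\lambda_1$ photons in one mode.
Since $\lambda_1/\sqrt N\to2$ in probability~\cite{Plancherel}, about $k^2/4$ inputs would then be enough.

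We have not determined the constant in Eq.~(\ref{eq:main}), which lies between $\sqrt2\approx1.41$ and $4\sqrt{\ln2}\approx3.33$.
It would also be interesting to include loss, and to learn how the cost passes from the worst case found here to the polynomial cost for identical photons~\cite{Motes} as the Labels begin to overlap.

\end{document}
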